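# Posterior Existence in Latent Gaussian Models with Univariate Link Function: A Correction and a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Steel and Zens (2024) gives necessary and sufficient conditions for posterior existence in latent Gaussian models with a univariate link function (ULLGMs). We show that the theorem is false as stated, so it cannot be proved at full strength. Under its prior, the marginal likelihood is infinite for every sample and every model. We then give a short proof of a corrected version. Once the prior on the latent variance is made integrable at zero, the conditions of Steel and Zens are necessary and sufficient, and no prior can avoid this change. One elementary two-sided bound covers all their sampling models and both fixed and random $g$. We also show that posterior model probabilities revert to the prior ones as the correction is removed.

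## 1 Introduction

Overdispersed counts and rates are often modelled by placing a Gaussian regression on a latent parameter of a standard likelihood. Steel and Zens (2024), henceforth SZ, develop Bayesian model averaging for such models. They combine a $g$-prior on the regression coefficients with the improper prior $p(\alpha,\sigma^2)\propto\sigma^{-2}$ on the intercept and the latent variance. Their Theorem 1, on which their other three theorems rest, states when the resulting posterior exists.

That theorem is incorrect. As $\sigma\to0$ the likelihood stays bounded away from zero, while the prior places infinite mass there. Hence the posterior never exists.

The conditions in SZ are nevertheless the right ones for controlling large $\sigma$. Suppose that $n_N\ge1$ observations have a likelihood that is integrable in the latent variable. We prove that the integrated likelihood of $\sigma$ lies between two constant multiples of $\max(1,\sigma)^{1-n_N}$. This settles existence under every prior on $\sigma$. It also gives the full statement of SZ for priors that differ from theirs only on an arbitrarily small interval $(0,\epsilon)$.

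The argument of SZ integrates out $\sigma$ first, derives the marginal density of the latent vector, evaluates an integral for each of six sampling models, and treats necessity by a separate tail argument. We hold $\sigma$ fixed instead. The proof then needs no determinants and no model-specific integrals, and it relies on no earlier propriety result.

The source of the failure is classical. It is known for normal mixed models (Hill, 1965; Hobert and Casella, 1996; Gelman, 2006), and Natarajan and Kass (2000) establish it for generalized linear mixed models. Our Theorem 1 is the same phenomenon in the setting of SZ. Other existence results for mixed models include Natarajan and McCulloch (1995), Michalak and Morris (2016) and Rao and Roy (2023). Closest to our Theorem 2 is Tak and Morris (2017), who bound the beta-binomial likelihood from both sides and obtain conditions on the number of groups with $0<y_i<N_i$. The division of observations according to integrability is taken from SZ, and the rescaling by $\sigma$ is the usual non-centred parametrization (Papaspiliopoulos et al., 2007). We are not aware of an earlier correction of SZ, or of a statement of Theorem 2 for this class.

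Section 2 describes the models and Section 3 the priors. Section 4 states the results, Section 5 gives the corresponding change to the sampler, and Section 6 concludes. All proofs are in the supplement that follows the references.

## 2 Univariate Link Latent Gaussian Models

Under model $M_k$, the observations $y_1,\dots,y_n$ are independent given a latent vector

$$
\boldsymbol z\mid\alpha,\boldsymbol\beta_k,\sigma,M_k\sim \mathrm N(\alpha\boldsymbol\iota+\boldsymbol X_k\boldsymbol\beta_k,\ \sigma^2\boldsymbol I_n), \tag{1}
$$

and the law of $y_i$ given $\boldsymbol z$ depends only on $z_i$. Here $\boldsymbol\iota$ is a vector of ones and $\boldsymbol X_k$ has $p_k$ centred columns. Write $L_i(z)=P(y_i\mid z_i=z)$ and define

$$
I_i=\int_{\mathbb R}L_i(z)\,dz,\qquad \mathcal N=\{i:I_i<\infty\},\qquad n_N=|\mathcal N|.
$$

Table 1 lists the seven families of SZ. The additional parameter $r$ is fixed unless stated otherwise.

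| Model | $L_i(z)$ | $i\in\mathcal N$ when |
|---|---|---|
| Poisson log-normal (PLN) | $\exp(y_iz-e^z)/y_i!$ | $y_i>0$ |
| Binomial logistic (BiL) | $\binom{N_i}{y_i}e^{y_iz}(1+e^z)^{-N_i}$ | $0<y_i<N_i$ |
| Negative binomial logistic (NBL) | $\binom{r+y_i-1}{y_i}e^{rz}(1+e^z)^{-r-y_i}$ | $y_i>0$ |
| Erlang log-normal (ErLN) | $y_i^{r-1}\exp(rz-y_ie^z)/\Gamma(r)$ | always |
| Log-normal normal (LNN) | $(y_i\sqrt{2\pi})^{-1}\exp\{-(\ln y_i-z)^2/2\}$ | always |
| Log-normal log-normal (LNLN) | $(y_i\sqrt{2\pi})^{-1}\exp\{-z/2-(\ln y_i-r)^2e^{-z}/2\}$ | always |
| Bernoulli cdf (BeC) | $Q(z)^{y_i}\{1-Q(z)\}^{1-y_i}$ | never |

*Table 1: Likelihood contributions. The continuous cdf $Q$ is strictly increasing, since links are invertible. As in SZ, we exclude the probability-zero values $y_i=0$ in the continuous families and $y_i=e^r$ in LNLN.*

In the cases named in the last column, $L_i$ decays at least exponentially in both tails. In every other case it is a monotone probability that tends to one in one tail. This verifies the last column and the following property, which is all that our proofs use:

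**(L)** *Every $L_i$ is positive, continuous and bounded. If $i\notin\mathcal N$, then $L_i$ is monotone and at most one.*

## 3 Prior Specification

We give $\alpha$ a flat prior and, independently, give $\sigma$ an arbitrary nonzero prior measure $\Pi$ on $(0,\infty)$, which may be improper. The coefficients receive the $g$-prior

$$
\boldsymbol\beta_k\mid\sigma,g,M_k\sim \mathrm N\big(\boldsymbol 0,\ g\sigma^2(\boldsymbol X_k'\boldsymbol X_k)^{-1}\big), \tag{2}
$$

where $g>0$ is fixed or has a proper prior independent of $(\alpha,\sigma)$. Since the columns are centred, (2) is defined exactly when $(\boldsymbol\iota:\boldsymbol X_k)$ has full column rank. As in SZ, this is why the rank condition is necessary, and we consider only models that satisfy it.

The prior of SZ is

$$
p(\alpha,\sigma^2)\propto\sigma^{-2},\qquad\text{that is,}\qquad \Pi(d\sigma)\propto d\sigma/\sigma. \tag{3}
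$$

We call a prior a *corrected prior* if, for a measurable $w$ with $0\le w\le1$,

$$
p(\alpha,\sigma^2)\propto\sigma^{-2}w(\sigma^2),\qquad \int_0^1\frac{w(t)}{t}\,dt<\infty,\qquad \lim_{t\to\infty}w(t)=1. \tag{4}
$$

Such priors are still improper. One example is $w(t)=\mathbb 1\{t\ge\epsilon^2\}$, which leaves (3) unchanged for $\sigma\ge\epsilon$. Another is the conditionally conjugate choice

$$
p(\alpha,\sigma^2)=\sigma^{-2}\exp(-b/\sigma^2),\qquad b>0. \tag{5}
$$

## 4 Posterior Results

Let $m_k(\sigma)$ be the likelihood of $\sigma$ under $M_k$, with $\boldsymbol z$, $\alpha$, $\boldsymbol\beta_k$ and $g$ integrated out. The posterior exists when the marginal likelihood

$$
P(\boldsymbol y\mid M_k)=\int m_k(\sigma)\,\Pi(d\sigma) \tag{6}
$$

is positive and finite.

### 4.1 Posterior existence

In our notation, Theorem 1 of SZ asserts that the posterior under (2) and (3) exists if and only if the rank condition holds and $n_N\ge2$. The "if" part fails in every case.

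**Theorem 1:** *Under (2) and (3), $P(\boldsymbol y\mid M_k)=\infty$ for every family in Table 1, every sample and every model $M_k$. The same is true if $r$ is given an independent prior.*

**Proof:** See Supplement A1.

One case can be checked by hand. Take the LNN family with $n=2$ and no covariates, which meets the conditions of SZ. Then $\ln y_i\mid\alpha,\sigma\sim\mathrm N(\alpha,1+\sigma^2)$ independently, and integrating over $\alpha$ gives

$$
m_k(\sigma)=\frac{1}{y_1y_2\sqrt{4\pi(1+\sigma^2)}}\exp\left\{-\frac{(\ln y_1-\ln y_2)^2}{4(1+\sigma^2)}\right\}.
$$

This has a positive limit at $\sigma=0$, so $\int_0^1m_k(\sigma)\,d\sigma/\sigma=\infty$.

The error is in Supplement A5 of SZ, where the marginal prior density of $(z_i)_{i\in\mathcal N}$ is replaced by a constant upper bound. That density is finite almost everywhere, but it is not essentially bounded. In the example it is proportional to $1/|z_1-z_2|$, which is not even locally integrable.

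The next result describes what does hold.

**Theorem 2:** *Assume (1), (2) and (L). There is a constant $c>0$ such that, for all $\sigma>0$,*

$$
m_k(\sigma)\ \ge\ c\,\max(1,\sigma)^{1-n_N}. \tag{7}
$$

*If $n_N\ge1$, there is also a constant $C<\infty$ such that, for all $\sigma>0$,*

$$
m_k(\sigma)\ \le\ C\,\max(1,\sigma)^{1-n_N}. \tag{8}
$$

*Consequently, the condition*

$$
\Pi\big((0,1]\big)+\int_{(1,\infty)}\sigma^{1-n_N}\,\Pi(d\sigma)<\infty \tag{9}
$$

*is always necessary for the posterior to exist, and it is sufficient when $n_N\ge1$.*

**Proof:** See Supplement A2.

The first term in (9) shows that no condition on the data can compensate for infinite prior mass near zero. The second term gives back the conditions of SZ.

**Corollary 1 (corrected form of Theorem 1 of SZ):** *Under (2) and any corrected prior (4), the posterior under $M_k$ exists if and only if $(\boldsymbol\iota:\boldsymbol X_k)$ has full column rank and:*

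- *in PLN and NBL, two or more observations are positive;*
- *in BiL, two or more observations satisfy $0<y_i<N_i$;*
- *in ErLN, LNN and LNLN, $n\ge2$.*

*In BeC the posterior never exists.*

**Proof:** See Supplement A3.

Other priors can be read off from (9). For example, a flat prior on $\sigma$ gives a posterior exactly when $n_N\ge3$, and a flat prior on $\sigma^2$ exactly when $n_N\ge4$.

Theorem 2 of SZ, which allows $r$ to be random, is also contradicted by our Theorem 1 in its stated applications to NBL and ErLN. It becomes valid under (5).

**Corollary 2:** *Assume (2) and (5), and give $r$ an independent proper prior $p(r\mid M_k)$. Suppose that $\mathcal N$ does not depend on $r$ and that $n_N\ge2$. Put $f(r)=\prod_{i\in\mathcal N}I_i$. If $\int f(r)\,p(r\mid M_k)\,dr<\infty$, the posterior exists. In NBL and ErLN this integrability condition holds for every proper prior on $r$.*

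**Proof:** See Supplement A3.

### 4.2 Model selection consistency

Theorems 3 and 4 of SZ assert that the posterior probability of the true model tends to one. Under (3) this probability is undefined, because all marginal likelihoods are infinite. One might try to define it as a limit of corrected posteriors, but the natural limit ignores the data.

**Theorem 3:** *Fix a sample with $n_N\ge2$, and let $P_b$ denote probabilities under (2) and (5). Then, for every model,*

$$
\lim_{b\to0}P_b(M_k\mid\boldsymbol y)=P(M_k),
$$

*where $P(M_k)$ is the normalized prior model probability.*

**Proof:** See Supplement A4.

Thus $b$ is a real prior choice and cannot be sent to zero. We make no claim here about consistency for fixed $b>0$.

## 5 Computational Considerations

The prior (5) preserves the closed forms used in the sampler of SZ. Let $\boldsymbol H_k$ be the orthogonal projection onto the columns of $\boldsymbol X_k$, let $\bar z$ be the mean of the $z_i$, and put

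$$
C_n=\frac12\left\{\|\boldsymbol z-\bar z\boldsymbol\iota\|^2-\frac{g}{1+g}\,\boldsymbol z'\boldsymbol H_k\boldsymbol z\right\}.
$$

Integrating out $\boldsymbol\beta_k$ gives $\boldsymbol z\sim\mathrm N(\alpha\boldsymbol\iota,\sigma^2(\boldsymbol I_n+g\boldsymbol H_k))$. Integrating out $\alpha$ then leaves a multiple of $(1+g)^{-p_k/2}\sigma^{1-n}\exp(-C_n/\sigma^2)$. Under (5), therefore,

$$
\sigma^{-2}\mid\boldsymbol z,g,M_k\sim\mathrm{Gamma}\Big(\frac{n-1}2,\ C_n+b\Big),\qquad
p(\boldsymbol z\mid g,M_k)\propto(1+g)^{-p_k/2}(C_n+b)^{-(n-1)/2},
$$

where the second gamma parameter is a rate. The only change to the algorithm is to replace $C_n$ by $C_n+b$ in the updates of $\sigma^2$, $M_k$ and $g$.

## 6 Concluding Remarks

Posterior existence in ULLGMs involves two separate requirements. The prior must have finite mass near $\sigma=0$, whatever the data. Its tail must also be offset by enough observations with integrable likelihoods. SZ identified the correct form of the second requirement, but their prior violates the first.

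Simulation need not reveal the problem, since a sampler can look well behaved when the posterior is improper (Hobert and Casella, 1996). For strongly overdispersed data, a finite run may never approach $\sigma=0$ and may give results close to those under a corrected prior. We have not examined whether this is so in the applications of SZ.

## Supplementary Material

All integrands below are nonnegative, so Tonelli's theorem justifies every change in the order of integration.

Put $\boldsymbol v=\boldsymbol X_k\boldsymbol\beta_k/\sigma$, with $\boldsymbol v=\boldsymbol 0$ if $p_k=0$. By (2), the law of $\boldsymbol v$ does not depend on $(\alpha,\sigma)$. Given $g$, it is a centred Gaussian law, so the event $B=\{\max_i|v_i|\le1\}$ has positive probability.

We can write $z_i=\alpha+\sigma v_i+\sigma e_i$, with $e_i$ independent standard normal variables that are independent of $\boldsymbol v$. Let $\phi$ be the standard normal density and define

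$$
\ell_i(\mu,\sigma)=\mathbb E\,L_i(\mu+\sigma e_i)=\int L_i(z)\,\frac1\sigma\,\phi\Big(\frac{z-\mu}{\sigma}\Big)\,dz.
$$

Then

$$
m_k(\sigma)=\mathbb E_{\boldsymbol v}\int_{\mathbb R}\ \prod_{i=1}^n\ell_i(\alpha+\sigma v_i,\sigma)\,d\alpha. \tag{A1}
$$

### A1 Proof of Theorem 1

Let $\sigma\le1$, and restrict (A1) to $B$ and $|\alpha|\le1$. With probability more than $1/2$ we have $|e_i|\le1$, and then $|z_i|\le3$. Since $L_i$ is positive and continuous,

$$
m_k(\sigma)\ \ge\ 2P(B)\prod_{i=1}^n\Big(\frac12\min_{|z|\le3}L_i(z)\Big)\ >\ 0\qquad(0<\sigma\le1). \tag{A2}
$$

This bound does not depend on $\sigma$, and $\int_0^1d\sigma/\sigma=\infty$. Hence (6) is infinite. It is infinite for each $r$, so it remains infinite after averaging over $r$. ∎

### A2 Proof of Theorem 2

*Lower bound.* For $\sigma\le1$, (7) is (A2). For $\sigma>1$, restrict (A1) to $B$ and $|\alpha|\le\sigma$. Then $\mu_i=\alpha+\sigma v_i$ satisfies $|\mu_i|\le2\sigma$, so the $\mathrm N(\mu_i,\sigma^2)$ density is at least $\phi(3)/\sigma$ on $[-\sigma,\sigma]$. Therefore

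$$
\ell_i(\mu_i,\sigma)\ \ge\ \frac{\phi(3)}{\sigma}\int_{-\sigma}^{\sigma}L_i(z)\,dz\ \ge\
\begin{cases}
\phi(3)\,\sigma^{-1}\int_{-1}^1L_i(z)\,dz, & i\in\mathcal N,\\[1mm]
\phi(3)\,L_i(0), & i\notin\mathcal N.
\end{cases}
$$

The second case holds because a monotone $L_i$ is at least $L_i(0)$ on half of the interval. The product of these bounds is a positive constant times $\sigma^{-n_N}$, and the range of $\alpha$ has length $2\sigma$. This proves (7).

*Upper bound.* Fix $j\in\mathcal N$. A normal density integrates to one over its mean, so

$$
\int_{\mathbb R}\ell_j(\alpha+\sigma v_j,\sigma)\,d\alpha=I_j.
$$

Every other factor in (A1) is bounded uniformly in its first argument. For $i\notin\mathcal N$ we have $\ell_i\le1$. For $i\in\mathcal N$ we have $\ell_i\le\sup L_i$, and also $\ell_i\le I_i/\sigma$ because $\phi\le1$. Hence

$$
m_k(\sigma)\ \le\ I_j\prod_{i\in\mathcal N\setminus\{j\}}\min\Big(\sup L_i,\ \frac{I_i}{\sigma}\Big), \tag{A3}
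$$

which gives (8). Substituting (7) and (8) into (6) proves the statements about (9). ∎

### A3 Proofs of Corollaries 1 and 2

*Corollary 1.* The rank condition was dealt with in Section 3. Under (4), $\Pi(d\sigma)\propto w(\sigma^2)\,d\sigma/\sigma$, so the first term of (9) is finite. The second is proportional to $\int_1^\infty\sigma^{-n_N}w(\sigma^2)\,d\sigma$. Since $w$ is bounded and tends to one, this is finite exactly when $n_N\ge2$. By Theorem 2, the posterior exists exactly when $n_N\ge2$, and Table 1 translates this into the listed conditions. ∎

*Corollary 2.* For each $r$, (A3) gives $m_k(\sigma)\le f(r)\sigma^{1-n_N}$. With $a=(n_N-1)/2>0$ and $t=\sigma^2$,

$$
P(\boldsymbol y\mid r,M_k)\le f(r)\int_0^\infty t^{-a-1}e^{-b/t}\,dt=f(r)\,\Gamma(a)\,b^{-a}.
$$

Integrating over $r$ gives finiteness, and positivity follows from (7). For $i\in\mathcal N$, the beta integral in NBL and the gamma integral in ErLN both give $I_i=1/y_i$. In these two families $f$ is therefore constant in $r$. ∎

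### A4 Proof of Theorem 3

Fix $j\in\mathcal N$ and put $u_i=v_i+e_i$. Shifting $\alpha$ by $\sigma u_j$ gives

$$
m_k(\sigma)=\mathbb E\int_{\mathbb R}L_j(\alpha)\prod_{i\ne j}L_i\big(\alpha+\sigma(u_i-u_j)\big)\,d\alpha.
$$

The integrand is at most a constant times $L_j(\alpha)$. By continuity and dominated convergence,

$$
\lim_{\sigma\to0}m_k(\sigma)=\Lambda:=\int_{\mathbb R}\prod_{i=1}^nL_i(\alpha)\,d\alpha\in(0,\infty),
$$

and $\Lambda$ does not depend on $k$.

Let $\Pi_b(d\sigma)=2e^{-b/\sigma^2}d\sigma/\sigma$ be the prior on $\sigma$ given by (5), and let $Z_b=\Pi_b((0,1])$. By monotone convergence, $Z_b\to\infty$ as $b\to0$.

Given $\delta>0$, choose $\eta\in(0,1)$ such that $|m_k-\Lambda|\le\delta$ on $(0,\eta]$. By (8) and $n_N\ge2$, both $\int_{(\eta,\infty)}m_k\,d\Pi_b$ and $\Pi_b((\eta,1])$ are bounded uniformly in $b$. Hence

$$
\limsup_{b\to0}\left|\frac{P_b(\boldsymbol y\mid M_k)}{Z_b}-\Lambda\right|\le\delta.
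$$

Since $\delta$ is arbitrary, $P_b(\boldsymbol y\mid M_k)/Z_b\to\Lambda$ for each of the finitely many models. Every Bayes factor therefore tends to one, which proves the theorem. ∎
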